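\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Joint moments of characteristic polynomials of unitary band matrices and universality of Painlev\'e III$'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the limiting joint moments of the characteristic polynomial and its derivatives, known for the Circular Unitary and Circular Jacobi Ensembles, are universal for a large class of random matrices with spatial structure. The matrices are products of an arbitrary fixed unitary matrix and a block diagonal matrix with independent Haar blocks. The only assumption is that an associated electrical network has effective resistance $o((\log N)^{-10})$. The result holds for all admissible exponents and all complex Jacobi parameters, and it identifies the weighted law of the logarithmic derivative with the law described by the $\sigma$-Painlev\'e III$'$ equation. It applies to unitary band matrices of polylogarithmic width in every dimension $d\geq2$. In dimension one it reaches width $\sqrt N$ up to a logarithmic factor, and we show that it fails at that threshold. When the number of blocks is moderate, we also obtain Keating--Snaith asymptotics, with a count of spanning trees in the role of the arithmetic factor.
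\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an $N\times N$ unitary matrix $M$ with eigenangles $\theta_1,\ldots,\theta_N$, let
\[
Z_M(\theta)=\prod_{j=1}^N2\sin\frac{\theta_j-\theta}{2}
\]
be the real form of its characteristic polynomial. Keating and Snaith \cite{KS} and Hughes \cite{H} proposed that the averages of $|Z_M'(0)|^{2h}|Z_M(0)|^{2s-2h}$ over the Circular Unitary Ensemble predict the joint moments of Hardy's function. These averages are now well understood. Their limits are moments of a random variable attached to the Hua--Pickrell measures \cite{AKW,AGS}, they are governed by the $\sigma$-Painlev\'e III$'$ equation \cite{Bas,ABGS}, and there is a parallel theory for higher derivatives \cite{AGKW}. Bothner and Wei \cite{BW} recently extended this picture to the Circular Jacobi Ensemble with a complex parameter.

The use of these constants as predictions rests on the belief that they are universal, so that they appear in chaotic systems with no unitary invariance and no explicit eigenvalue density. In this paper we prove this for a class of systems with arbitrary geometry.

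Let $V$ be a set of $m\geq2$ vertices and let $\mathbb C^N=\bigoplus_{x\in V}\cH_x$, with $n_x=\dim\cH_x\geq1$ and orthogonal projections $P_x$. Let $S$ be any deterministic unitary matrix, and put
\begin{equation}\label{model}
M=US,\qquad U=\bigoplus_{x\in V}U_x,
\end{equation}
where the $U_x\in\mathbb U(n_x)$ are independent and Haar distributed. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. The matrix $t_{xy}=\|P_xSP_y\|_2^2$ has row and column sums $n_x$. For $f\in\mathbb R^V$ set
\[
\Delta=\diag(n_x)-t,\qquad \cE(f)=\langle f,\Delta f\rangle=\frac12\sum_{x,y}t_{xy}(f_x-f_y)^2,\qquad \cR(x,y)=\sup_f\frac{(f_x-f_y)^2}{\cE(f)}.
\]
Thus $\cR(x,y)$ is the effective resistance in the network with conductances $\frac12(t_{xy}+t_{yx})$. We put $\cR=\max_{x,y}\cR(x,y)$.

For a contraction $T$ without the eigenvalue $1$, define, with the principal logarithm,
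\[
\omega_w(T)=\exp\big(2\re\,(w\Tr\log(I-T))\big)=\det(I-T)^w\det(I-T^*)^{\overline w}.
\]
For $\re(2w)>-1$, let $\PP_w$ be the law of $U$ reweighted by $\omega_w(M)/\E[\omega_w(M)]$, with expectation $\E_w$. Our object of study is
\[
F_{S,\delta}(s,h)=\E_{\overline\delta}\Big[|Z_M'(0)|^{2h}|Z_M(0)|^{2s-2h}\Big].
\]
With a single block this would be the Circular Jacobi joint moment of \cite{BW}.

\subsection{Universality of $F_{S,\delta}(s,h)$}
The Hua--Pickrell measure $m_n^{(w)}$ is the probability measure on $n\times n$ Hermitian matrices with density proportional to $\det(I+\im X)^{-w-n}\det(I-\im X)^{-\overline w-n}$. These measures are the laws of the corners $\mathbf X_n$ of one infinite matrix $\mathbf X$. By \cite{OV}, \cite[\S\S3--5]{BO} and \cite{Q}, this matrix can be realised as
\begin{equation}\label{ergodic}
\mathbf X=\mathsf X_1(w)I+\sum_i\alpha_i(\zeta_i\zeta_i^*-I).
\end{equation}
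Here $\mathsf X_1(w)$ and the $\alpha_i$ are real random variables with $\sum\alpha_i^2<\infty$. The $\zeta_i$ are sequences of standard complex Gaussians, all independent of each other and of $(\mathsf X_1(w),\alpha)$.

Limits below are taken along any sequence of models \eqref{model}. The set $V$, the dimensions $n_x$ and the matrix $S$ may all vary. Our first main result is the following.

\begin{theo}\label{main}
Suppose that
\begin{equation}\label{thouless}
\cR\,(\log N)^{10}\longrightarrow0.
\end{equation}
Let $\delta\in\mathbb C$ and $s\in\mathbb R$, put $w=s+\overline\delta$, and assume $\re(2\delta)>-1$ and $\re(2w)>-1$. Then, under $\PP_w$, the variable $-2Z_M'(0)/(NZ_M(0))$ converges in law to $\mathsf X_1(w)$. Moreover, for every $h\in\mathbb C$ with $-1<\re(2h)<\re(2w)+1$,
\[
\frac{F_{S,\delta}(s,h)}{N^{2h}F_{S,\delta}(s,0)}\longrightarrow2^{-2h}\,\E\big[|\mathsf X_1(w)|^{2h}\big].
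\]
\end{theo}

In particular $\E_w\exp(\im tZ_M'(0)/(NZ_M(0)))$ tends to $\E\,\e^{-\im t\mathsf X_1(w)/2}$, which is a tau-function of the $\sigma$-Painlev\'e III$'$ equation by \cite{ABGS} and \cite[Theorem 1.5]{BW}. At $\delta=0$, $s=1$, $h=\frac12$ the limit equals $(\e^2-5)/(4\pi)$ by \cite{W}. This is the constant found by Conrey and Ghosh \cite{CG} for the zeta function.

The principal example is the \emph{band model}. Let $V=\{1,\ldots,L\}^d$, and let $\cH_x$ consist of $2d$ copies of $\mathbb C^W$, one for each lattice direction. Let $S$ exchange the two copies which face each other across an edge, and fix the copies which point out of the box. Then $N=2dWL^d$ and each edge has conductance $W$. The standard resistance estimates for boxes (see \cite[Chapter 2]{LP}) show that $W\cR$ has order $L$, $\log L$ and $1$ for $d=1$, $d=2$ and $d\geq3$ respectively.

\begin{cor}
The conclusions of Theorem \ref{main}, and of Theorem \ref{higher} below, hold for the band model when
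\[
\frac{W}{\sqrt N(\log N)^5}\to\infty\ \ (d=1),\qquad \frac{W}{(\log N)^{11}}\to\infty\ \ (d=2),\qquad \frac{W}{(\log N)^{10}}\to\infty\ \ (d\geq3).
\]
\end{cor}

\subsection{Derivatives of higher order}
Put $\mathsf X_j(w)=\sum_i\alpha_i^j$ for $j\geq2$, and define $\mathsf R_r(w)$ by the identity of formal power series
\[
\sum_{r\geq0}\mathsf R_r(w)\frac{z^r}{r!}=\exp\Big(-\sum_{j\geq1}\mathsf X_j(w)\frac{z^j}{j}\Big).
\]
These variables describe the higher derivatives in the circular ensembles \cite{AGKW,BW}.

\begin{theo}\label{higher}
Assume \eqref{thouless} and $\re(2\delta)>-1$. Let $r_1,\ldots,r_\ell\in\mathbb Z_{\geq0}$ and $h_1,\ldots,h_\ell>0$, and put $s=\sum h_j$ and $w=s+\overline\delta$. Then
\[
\frac{\E_{\overline\delta}\big[\prod_j|Z_M^{(r_j)}(0)|^{2h_j}\big]}{(N/2)^{2\sum r_jh_j}\,F_{S,\delta}(s,0)}\longrightarrow\E\Big[\prod_{j=1}^\ell|\mathsf R_{r_j}(w)|^{2h_j}\Big].
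\]
\end{theo}

\subsection{The normalisation and the threshold}
The normalisation $F_{S,\delta}(s,0)$ depends on the geometry. Let $\kappa$ be the determinant of $\Delta$ after deleting the row and column of one vertex. It does not depend on that vertex, and it is a weighted count of rooted spanning trees. Let $G$ be the Barnes function.

\begin{theo}\label{keating}
Suppose that $m^8\cR(\log N)^6\to0$, and put $\mathfrak a=(N\kappa)^{-1}\prod_xn_x$. For $s,\delta$ as in Theorem \ref{main},
\[
F_{S,\delta}(s,0)\sim\frac{G(1+\delta+\overline\delta)\,|G(1+s+\delta)|^2}{G(1+2s+\delta+\overline\delta)\,|G(1+\delta)|^2}\,(\mathfrak aN)^{s^2+s(\delta+\overline\delta)}.
\]
\end{theo}

If $p$ is the stochastic matrix $(t_{xy}/n_x)$, then $\mathfrak a=\lim_{z\to1}(1-z)/\det(I-zp)$. This is a regularised Euler product over the primitive cycles of the network. Theorems \ref{main} and \ref{keating} together therefore have the same shape as Hughes's conjecture for the zeta function.

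The next result shows that \eqref{thouless} is sharp up to the logarithmic factor. The limit in Theorem \ref{main} at $\delta=0$, $s=h=1$ is $\frac1{12}$.

\begin{prop}\label{sharp}
In the band model with $d=1$ we have $F_{S,0}(1,0)=(W+1)\big(\frac{2W+1}{W+1}\big)^L$. If $W\to\infty$ and $\cR=(L-1)/W\to\tau\in(0,\infty)$, then
\[
\frac{F_{S,0}(1,1)}{N^2F_{S,0}(1,0)}\longrightarrow\frac1{12}\cdot\frac{\e^{-2\tau}-1+2\tau}{2\tau^2}<\frac1{12}.
\]
\end{prop}

\subsection{Background on band matrices}
The idea that a small resistance signals random matrix behaviour goes back to Thouless \cite{Th}, and the threshold $W\asymp\sqrt N$ was derived by Fyodorov and Mirlin \cite{FM}. For Hermitian band matrices, delocalisation and bulk universality are proved in \cite{YY,DYYY2,DYYY3}. Lai and Yang \cite{LY} obtain delocalisation at polylogarithmic width in dimension two, and Ghosal and Remy \cite{GR} study the critical regime in dimension one. Results for the unweighted measure do not determine moments. Indeed, in Proposition \ref{sharp} the mean of $|Z_M(0)|^2$ is exponentially large in $L$, although $\E\log|Z_M(0)|=0$.

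The closest results on moments are those of M. and T. Shcherbina \cite{S1,SS,S2}, who use transfer operators to find the crossover for a product of two characteristic polynomials in dimension one. Tanner \cite{Ta} studied such products for quantum graphs. We know of no earlier asymptotics for joint moments of band matrices with non-integer exponents.

Our proof removes the vertices one at a time by Schur complements and shows that, under $\PP_w$, the network evolves almost by classical Gaussian elimination. The use of Schur complements on the unitary group comes from Neretin \cite{N}; see also \cite{BNR}. The combination of a random elimination order with matrix martingales comes from the Laplacian solver of Kyng and Sachdeva \cite{KyS}. The weight $\omega_w$ can be handled because it has only a polynomial effect on the conditional law of a single block.

\begin{rem}
We do not claim that the exponent $10$ is optimal, and we do not know whether $\cR\to0$ suffices. The Haar law of the blocks is essential to the proof. Hermitian band matrices are not covered, and nothing is proved here about the zeta function itself.
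\end{rem}

\subsection{Outline of the paper}
Section \ref{sec2} expresses $F_{S,\delta}(s,h)$ through a Hua--Pickrell matrix. Section \ref{sec3} analyses the removal of one vertex, and Section \ref{sec4} iterates this to obtain Ohm's law and a resolvent estimate. Theorems \ref{main} and \ref{higher} are proved in Section \ref{sec5}, and Theorem \ref{keating} and Proposition \ref{sharp} in Section \ref{sec6}. Appendix \ref{app} contains the estimates we need for Hua--Pickrell matrices. Implied constants may depend on $w$, on the exponents and on the orders of the derivatives, but never on the model.

\section{$F_{S,\delta}(s,h)$ in terms of a Hua--Pickrell matrix}\label{sec2}

For a unitary $T$ without the eigenvalue $1$, define the Hermitian matrix $X(T)$ by $(I-T)^{-1}=\frac12(I+\im X(T))$. If $T\in\mathbb U(n)$ has density proportional to $\omega_w$, then $X(T)$ has law $m_n^{(w)}$ \cite{BO}. The eigenvalues of $X(M)$ are $\cot(\theta_j/2)$, so
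\begin{equation}\label{taylor}
\frac{Z_M(\theta)}{Z_M(0)}=\det\Big(\cos\frac\theta2-X(M)\sin\frac\theta2\Big),\qquad \frac{F_{S,\delta}(s,h)}{F_{S,\delta}(s,0)}=2^{-2h}\,\E_w|\Tr X(M)|^{2h}.
\end{equation}
Since $\e^{\im\theta}M$ and $M$ have the same unweighted law, $1$ is almost surely not an eigenvalue of $M$.

\subsection{Schur complements}
For $T=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ on $\cK\oplus\cK^\perp$, put
\[
\Gamma=(I-D)^{-1},\qquad T^{\cK}=A+B\Gamma C,\qquad\Psi=\Gamma C,\qquad\Phi=\begin{bmatrix}I\\\Psi\end{bmatrix}.
\]

\begin{lem}\label{schur}
If $T$ is a contraction without the eigenvalue $1$, then so are $D$ and $T^\cK$. The compression of $(I-T)^{-1}$ to $\cK$ is $(I-T^\cK)^{-1}$, and
\begin{equation}\label{factor}
\omega_w(T)=\omega_w(D)\,\omega_w(T^\cK).
\end{equation}
If $T$ is unitary, then so is $T^\cK$, we have $\Psi\Psi^*=\Gamma+\Gamma^*-I$, and
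\begin{equation}\label{split}
X(T)=\Phi\,X(T^\cK)\,\Phi^*+X^\circ,\qquad X^\circ=\begin{bmatrix}0&\im\Psi^*\\-\im\Psi&-\im(\Gamma-\Gamma^*)\end{bmatrix}.
\end{equation}
\end{lem}

\begin{proof}
A vector fixed by $D$ is fixed by the contraction $T$, so $\Gamma$ exists. The identity $T(x,\Psi x)=(T^\cK x,\Psi x)$ shows that $T^\cK$ is a contraction without fixed vectors, and that it is unitary if $T$ is. Block inversion gives
\[
(I-T)^{-1}=(0\oplus\Gamma)+\Phi\,(I-T^\cK)^{-1}\,[\,I\ \ B\Gamma\,].
\]
For $0\leq r\leq1$ we have $\det(I-rT)=\det(I-rD)\det(I-(rT)^\cK)$. The traces of the three principal logarithms are continuous in $r$ and vanish at $r=0$, which proves \eqref{factor}.

Let $T$ be unitary. Pairing $T(x,\Psi x)$ with $T(0,y)$ gives $B\Gamma=T^\cK\Psi^*$, and $CC^*=I-DD^*$ gives the formula for $\Psi\Psi^*$. Now take the anti-Hermitian part of the block inverse.
\end{proof}

Schur complements can thus be taken in stages. Also, for $E\subset\cK^\perp$, the compression of $T^{\cK\oplus E}$ to $E$ is $D^E$. For $\Lambda\subset V$, let $M^\Lambda$ be the Schur complement of $M$ on $\bigoplus_{x\in\Lambda}\cH_x$. Then
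\[
M^\Lambda=\Big(\bigoplus_{x\in\Lambda}U_x\Big)S^\Lambda,
\]
where the unitary matrix $S^\Lambda$ depends only on $(U_y)_{y\notin\Lambda}$.

\subsection{Removing one dimension}\label{channel}
Let $T=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ be a fixed unitary matrix on $\cK\oplus\mathbb C^n$, and let $U\in\mathbb U(n)$ be Haar distributed. Take an independent uniformly random orthonormal basis $u_1,\ldots,u_n$. Put $\xi_j=U^*u_j$ and $E_j=\operatorname{span}(u_1,\ldots,u_j)$, and let $\cF_j$ be generated by $(u_i,\xi_i)_{i>j}$. Then
\[
\big((I\oplus U)T\big)^{\cK\oplus E_j}=(I\oplus U)T_j,\qquad T_j=\begin{bmatrix}A_j&B_j\\C_j&D_j\end{bmatrix}:\ \cK\oplus E_j\to\cK\oplus U^*E_j,
\]
where $T_j$ is unitary and $\cF_j$-measurable. Given $\cF_j$, the vectors $u_j$ and $\xi_j$ are independent and uniform on the unit spheres of $E_j$ and $U^*E_j$. The matrix $T_{j-1}$ is the compression of
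\begin{equation}\label{step}
T_j+\frac{T_ju_j\,\xi_j^*T_j}{1-\gamma_j},\qquad\gamma_j=\xi_j^*D_ju_j.
\end{equation}
By \eqref{factor}, $\omega_w(UD)=\prod_{j=1}^n\omega_w(\gamma_j)$. The conditional law of $\gamma_j$ is rotation invariant, and the mean of $|\gamma_j|^{2i}$ over $\xi_j$ is $\|D_ju_j\|^{2i}\,i!/(j)_i$. Since $\sum_i|\binom wi|^2<\infty$ for $\re(2w)>-1$,
\begin{equation}\label{zj}
1\leq z_j:=\E[\omega_w(\gamma_j)\mid\cF_j]=\sum_{i\geq0}\Big|\binom wi\Big|^2\E\big[|\gamma_j|^{2i}\mid\cF_j\big]=1+|w|^2\frac{\|D_j\|_2^2}{j^2}+O(j^{-2}).
\end{equation}
Consequently $z_w(D):=\E\,\omega_w(UD)$ satisfies $1\leq z_w(D)\leq(2n)^{O(1)}$. Removing the vertices in turn, we get
\begin{equation}\label{crude}
1\leq\E\,\omega_w(M)\leq N^{O(m)}.
\end{equation}
In particular $\PP_w$ is well defined.

\subsection{The conditional law of one block}
Throughout, $\lambda=K\log N$, where $K\geq8$ is a large constant. We call an event \emph{very likely} if its complement has probability at most $N^{O(1)}\e^{-c\lambda}$, with $c>0$ and the implied constant independent of $K$. An intersection of $N^{O(1)}$ such events is very likely.

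\begin{lem}\label{transfer}
Under $\PP_w$, the matrix $X(M^{\{x\}})$ has law $m_{n_x}^{(w)}$ and is independent of $(U_y)_{y\neq x}$. Suppose that an event is very likely for Haar distributed $U_x$, uniformly in the values of $(U_y)_{y\neq x}$. Then it is very likely under $\PP_w$. The event may involve auxiliary independent randomness.
\end{lem}

\begin{proof}
By \eqref{factor}, the conditional density of $U_x$ is $\omega_w(U_xS^{\{x\}})/z_w(I_{n_x})$. This proves the first claim. Choose $q>1$ with $\re(2qw)>-1$. As $\omega_w^q=\omega_{qw}$, the density has $L^q$ norm $N^{O(1)}$, and H\"older's inequality gives the second claim.
\end{proof}

\section{The removal of one vertex}\label{sec3}

We keep the setting of Subsection \ref{channel}, with $\cK=\bigoplus_x\cH_x$ and $\dim\cK+n\leq N$. Put
\[
b_x=\|P_xB\|_2^2,\quad c_x=\|CP_x\|_2^2,\quad\rho=\|D\|_2^2,\quad t_{xy}=\|P_xAP_y\|_2^2,\quad g=\sum_xb_x=\sum_xc_x=n-\rho.
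\]
The same quantities for $T_j$ are written $b^{(j)}_x$, $c^{(j)}_x$, $\rho_j$, $t^{(j)}_{xy}$ and $g_j$. Let $\|f\|_b^2=\sum b_xf_x^2$ and $\|f\|_c^2=\sum c_xf_x^2$. For a real matrix $\Xi$, let $\|\Xi\|_*$ be the best constant in
\[
|\langle f,\Xi f'\rangle|\leq\|\Xi\|_*\|f\|_b\|f'\|_c.
\]
This is the operator norm after a fixed rescaling of rows and columns.

\begin{prop}\label{one}
Let $g\geq g_*$, $k=\lfloor\sqrt{g_*}/8\rfloor$ and $\eta=\lambda^{3/2}g_*^{-1/4}$, and suppose that $\eta$ is sufficiently small. Then it is very likely that
\begin{enumerate}
\item[(a)] $\Xi:=t^{(0)}-t-bc^{\mathsf T}/g$ satisfies $\|\Xi\|_*=O(\eta)$;
\item[(b)] $\rho_k\leq2k^2/g_*\leq\frac1{32}$, and $b_x^{(k)}\leq2kb_x/g_*$ and $c_x^{(k)}\leq2kc_x/g_*$ for all $x$.
\end{enumerate}
Moreover, if $K$ is large enough in terms of $w$, then
\begin{equation}\label{zD}
z_w(D)=(n/g)^{|w|^2}\e^{O(\eta)}.
\end{equation}
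\end{prop}

We use the matrix Azuma inequality \cite[Theorem 7.1]{Tr}, applied to Hermitian dilations: if $Y_j$ are $r\times r$ martingale differences with $\|Y_j\|\leq a_j$, then $\PP(\|\sum Y_j\|\geq\tau)\leq2r\exp(-\tau^2/(8\sum a_j^2))$.

\begin{proof}
\emph{Step 1: the recursions.} Fix $k<j\leq n$, drop the index $j$, and mark the index $j-1$ by a prime. The matrix in \eqref{step} sends $u$ to $Tu/(1-\gamma)$. Also $\|D^*\xi\|^2=1-\|C^*\xi\|^2$ and $\|Du\|^2=1-\|Bu\|^2$. Expanding the squares gives
\begin{align}
b_x'-b_x&=2\re\frac{\xi^*DB^*P_xBu}{1-\gamma}-\frac{\|P_xBu\|^2\|C^*\xi\|^2}{|1-\gamma|^2},\label{rb}\\
c_x'-c_x&=2\re\frac{\xi^*CP_xC^*Du}{1-\gamma}-\frac{\|P_xC^*\xi\|^2\|Bu\|^2}{|1-\gamma|^2},\label{rc}\\
\rho'-\rho&=2\re\frac{\xi^*DD^*Du}{1-\gamma}+\frac{|\gamma|^2-\|Du\|^2-\|D^*\xi\|^2+\|Du\|^2\|D^*\xi\|^2}{|1-\gamma|^2},\label{rd}\\
t_{xy}'-t_{xy}&=2\re\frac{\xi^*CP_yA^*P_xBu}{1-\gamma}+\frac{\|P_xBu\|^2\|P_yC^*\xi\|^2}{|1-\gamma|^2}.\label{rt}
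\end{align}
Here \eqref{rd} follows by summing \eqref{rb} and using $\rho'=j-1-g'$.

Call the step \emph{good} if $|\gamma|^2\leq\lambda/j$ and the following inequalities hold for all $x$:
\begin{align*}
\|Hu\|^2&\leq\lambda\|H\|_2^2/j&&\text{for }H=P_xB,\ D;\\
\|H\xi\|^2&\leq\lambda\|H\|_2^2/j&&\text{for }H=P_xC^*,\ D^*;\\
|\xi^*Hu|&\leq\lambda\|H\|_2/j&&\text{for }H=DB^*P_xB,\ CP_xC^*D,\ DD^*D.
\end{align*}
If $a$ is one coordinate of $u$, then $\E(j|a|^2)^i\leq i!$. By convexity, $\E\exp(j\|Hu\|^2/(2\|H\|_2^2))\leq2$ for every $H\neq0$. Apply this to $u$ and to $\xi$, and to both in turn for the last line. The step then fails to be good with conditional probability $O(N\e^{-\lambda/2})=O(N^{-3})$. So it is very likely that all steps are good. Below, increments are set to zero from the first bad step onwards.

Goodness is invariant under $\xi\mapsto\e^{\im\phi}\xi$. Averaging over $\phi$ removes the first term in each of \eqref{rb}--\eqref{rt}. It replaces $|1-\gamma|^{-2}$ by $(1-|\gamma|^2)^{-1}=1+O(\lambda/j)$.

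\emph{Step 2: the scalar quantities.} The three matrices in the last line of the definition have Hilbert--Schmidt norms at most $b_x$, $c_x$ and $\rho$. Hence a good step changes each of these numbers by a factor $1+O(\lambda/j)$, where $\lambda/j=O(\eta^2)$ is small. A number which is zero stays zero.

The numerators of the second terms in \eqref{rb}--\eqref{rd} are always $O(b_x)$, $O(c_x)$ and $O(\rho)$. Their conditional means are $b_xg_j/j^2$, $c_xg_j/j^2$ and $\rho(j^{-2}-j^{-1}-g_j/j^2)$. Therefore the increments of $\log b_x$ and $\log c_x$ have conditional mean $-g_j/j^2+O(\lambda^2/j^2)$. For $\log\rho$ there is an extra term $-1/j$.

Put $\sigma_j=\sum_{j<i\leq n}g_i/i^2$, and let symbols without an index refer again to $T$. Since $\sum_{j>k}\lambda^2/j^2\leq\lambda^2/k$ and $\lambda^{3/2}k^{-1/2}=O(\eta)$, Azuma's inequality shows that, very likely, for all $x$ and all $k\leq j\leq n$,
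\begin{equation}\label{track}
b_x^{(j)}=b_x\e^{-\sigma_j+O(\eta)},\qquad c_x^{(j)}=c_x\e^{-\sigma_j+O(\eta)},\qquad\rho_j=\rho\,\frac jn\,\e^{-\sigma_j+O(\eta)}.
\end{equation}
Summing over $x$ gives $g_j=g\,\e^{-\sigma_j+O(\eta)}$. As $g_j\leq j$ and $\rho\leq n$, this proves (b). It also gives
\begin{equation}\label{sigma}
\e^{-\sigma_j}\leq\min(1,2j/g),\qquad\e^{-\sigma_k}=(k/g)\,\e^{O(\eta)}.
\end{equation}

\emph{Step 3: the matrix $t$.} We now also stop the increments once \eqref{track} fails. Write $F=\sum f_xP_x$ and $F'=\sum f'_xP_x$. On a good step, \eqref{rt}, \eqref{track} and \eqref{sigma} give
\[
|\langle f,(t^{(j-1)}-t^{(j)})f'\rangle|=O\big(\|FB_ju_j\|\,\|F'C_j^*\xi_j\|\big)=O\Big(\frac{\lambda}{\max(j,g)}\Big)\|f\|_b\|f'\|_c.
\]
By the matrix Azuma inequality, $t^{(k)}-t$ very likely differs from the sum of the conditional means of its increments by $O(\lambda^{3/2}g^{-1/2})$ in the norm $\|\cdot\|_*$. The $(x,y)$ entry of the conditional mean at step $j$ is
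\[
\frac{b_x^{(j)}c_y^{(j)}}{j^2}\big(1+O(\lambda/j)\big)=\frac{b_xc_y}{g}\,\e^{-\sigma_j}\frac{g_j}{j^2}\,(1+O(\eta))=\frac{b_xc_y}{g}\big(\e^{-\sigma_j}-\e^{-\sigma_{j-1}}\big)(1+O(\eta)).
\]
These entries sum to $(1+O(\eta))b_xc_y/g$. A matrix with entries $O(\eta b_xc_y/g)$ has $\|\cdot\|_*=O(\eta)$ by Cauchy--Schwarz.

The last $k$ dimensions are removed at once. We have $A_0=A_k+B_kJC_k$ with $J=(I-UD_k)^{-1}U$, and $\|J\|\leq2$ by (b). Expanding $\langle f,t^{(0)}f'\rangle=\Tr(FA_0F'A_0^*)$, we find
\[
|\langle f,(t^{(0)}-t^{(k)})f'\rangle|=O\big(\|FB_k\|_2\|C_kF'\|_2\big)=O(k/g_*)\|f\|_b\|f'\|_c.
\]
This proves (a).

\emph{Step 4: the normalising constant.} Put $\mathsf L=\prod_{j>k}\omega_w(\gamma_j)/z_j$. Then $\E\mathsf L=1$ and
\[
z_w(D)=\E\Big[\mathsf L\,z_w(D_k)\prod_{j>k}z_j\Big].
\]
On the event \eqref{track}, we have $\sum_{j>k}\rho_j/j^2=\sum_{j>k}j^{-1}-\sigma_k=\log(n/g)+O(\eta)$. By \eqref{zj}, the product is then $(n/g)^{|w|^2}\e^{O(\eta)}$.

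On the same event, $U\mapsto\Tr\log(I-UD_k)$ is $1$-Lipschitz on $\mathbb U(k)$ for the Hilbert--Schmidt metric and has mean zero. Such a function has tails $O(\e^{-ck\tau^2})$ by \cite{MM}. Hence $z_w(D_k)=1+O(k^{-1/2})$.

Off this event the factor multiplying $\mathsf L$ is at most $N^{O(1)}$. Moreover $\E\mathsf L^q\leq N^{O(1)}$ for some $q>1$, by \eqref{zj} with $qw$ in place of $w$. H\"older's inequality gives \eqref{zD} once $K$ is large.
\end{proof}

\section{Ohm's law under the weighted measure}\label{sec4}

From now on $g_*=1/(4\cR)$, and $k$ and $\eta$ are as in Proposition \ref{one}. Condition \eqref{thouless} says exactly that $\eta\lambda\to0$. Fix a root $o\in V$. A superscript $\Lambda$ will refer to the network of $S^\Lambda$.

\subsection{The change of the network in one step}
Let $o\in\Lambda$ and $v\in\Lambda\setminus\{o\}$. Apply Section \ref{sec3} with $T=S^\Lambda$ and $\mathbb C^n=\cH_v$. Testing the energy on the indicator of $v$ shows that
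\begin{equation}\label{glower}
g=\cE^\Lambda(\mathbf 1_v)\geq1/\cR^\Lambda(v,o).
\end{equation}
Call the removal of $v$ \emph{regular} if either $g<g_*$ or conclusion (a) holds. By Lemma \ref{transfer}, it is very likely to be regular under $\PP_w$.

Suppose that (a) holds. Then
\[
\Delta^{\Lambda\setminus v}=\widehat\Delta-\Xi,\qquad\widehat\Delta=\diag(n_x)-t-bc^{\mathsf T}/g,
\]
and $\widehat\Delta$ is the result of ordinary Gaussian elimination of $v$ from $\Delta^\Lambda$. Extend each $f\in\mathbb R^{\Lambda\setminus v}$ by $f_v=\sum(b_x+c_x)f_x/(2g)$. Let $\cE_v(f)=\frac12\sum(b_x+c_x)(f_x-f_v)^2$ be its energy on the edges at $v$. We claim that, with $\varepsilon=O(\eta)$,
\begin{equation}\label{forms}
\langle f,\widehat\Delta f\rangle\geq\cE^\Lambda(f),\qquad|\langle f,\Xi f'\rangle|\leq\varepsilon\,\cE_v(f)^{1/2}\cE_v(f')^{1/2}.
\end{equation}
Both $\widehat\Delta$ and $\Xi$ have zero row and column sums, so we may assume $f_v=f'_v=0$. Then $\langle c,f\rangle=-\langle b,f\rangle$, and so $\langle f,\widehat\Delta f\rangle=\cE^\Lambda(f)+\langle b,f\rangle^2/g$. The second inequality follows from (a).

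It follows that $\cE^{\Lambda\setminus v}(f)\geq\cE^\Lambda(f)-\varepsilon\cE_v(f)$. The right-hand side is the energy in the network on $\Lambda$ whose conductances at $v$ are multiplied by $1-\varepsilon$. For $x\in\Lambda\setminus\{o\}$, let $\vartheta_x(v)\in[0,1]$ be the fraction of the energy of the unit current from $x$ to $o$ which is spent on the edges at $v$. Set $\vartheta_x(v)=0$ if $\cR^\Lambda(x,o)=\infty$. Using this current as a trial flow in Thomson's principle \cite[Chapter 2]{LP}, we obtain for $x\neq v$
\begin{equation}\label{growth}
\cR^{\Lambda\setminus v}(x,o)\leq\cR^\Lambda(x,o)\,\e^{2\varepsilon\vartheta_x(v)}.
\end{equation}
Each edge has two ends, so $\sum_{v\in\Lambda}\vartheta_x(v)\leq2$.

\subsection{Two vertices}

\begin{prop}\label{ohm}
Assume \eqref{thouless}, and let $y\neq o$. Under $\PP_w$ it is very likely that
\[
\|P_oS^{\{o,y\}}P_y\|_2^2\geq\frac1{2\cR}.
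\]
\end{prop}

\begin{proof}
Remove the vertices of $V\setminus\{o,y\}$ in a uniformly random order, independent of $U$. Conditioning on the order shows that very likely all removals are regular.

For $x\neq o$, let $\Theta_x$ be the sum of the numbers $\vartheta_x(v)$ over the removals which $x$ survives. Now condition on $U$ instead. When $j$ candidates remain, the next term $\vartheta$ of this sum has conditional mean at most $2/j$, and so $\E\e^{\vartheta}\leq1+4/j$. Hence $\E\e^{\Theta_x}\leq m^4$, and very likely $\Theta_x\leq\lambda$ for all $x$.

On these two events we show by induction that $\cR^\Lambda(x,o)\leq2\cR$ for all surviving $x$. If this has held so far, then by \eqref{glower} every removal up to and including the next one has $g\geq g_*$. Being regular, these removals satisfy (a). By \eqref{growth}, the resistances after the next removal are at most $\cR\e^{2\varepsilon\lambda}\leq2\cR$. When only $o$ and $y$ are left, the resistance between them is $\|P_oS^{\{o,y\}}P_y\|_2^{-2}$.
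\end{proof}

\subsection{The resolvent away from the root}
Decompose $M$ as in Lemma \ref{schur} with $\cK=\cH_o$. The resulting matrices $D$, $\Gamma$, $\Psi$, $\Phi$ and $X^\circ$ do not depend on $U_o$.

\begin{prop}\label{green}
Assume \eqref{thouless}. Under $\PP_w$ it is very likely that
\[
|\Tr(\Gamma-I)|=O(\cR^{1/4}N),\qquad\|\Gamma-I\|_2=O(\cR^{1/2}N).
\]
\end{prop}

\begin{proof}
Let $o,y,y'$ be distinct. Let $E\subset\cH_y$ and $E'\subset\cH_{y'}$ be uniformly random $k$-dimensional subspaces, independent of each other and of $U$. Let $P$ be the projection onto $E\oplus E'$. We first show that, very likely,
\begin{equation}\label{window}
\|P(\Gamma-I)P\|_2\leq1.
\end{equation}
Write the Schur complement of $M$ on $\cH_o\oplus E'\oplus\cH_y$ as $(I\oplus U_y)T$, where $T$ does not depend on $U_y$. Removing $E'$ changes the block $P_oTP_y$ by a matrix of rank at most $k$ and norm at most $2$. By Proposition \ref{ohm} it is therefore very likely that
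\[
\|P_oTP_y\|_2\geq(2\cR)^{-1/2}-2\sqrt k\geq\sqrt{g_*}.
\]
Apply Proposition \ref{one}(b) and Lemma \ref{transfer} to $T$, with the two blocks $\cH_o$ and $E'$ in the role of the $\cH_x$. The values of $b_x$ and $c_x$ for the block $E'$ are at most $k$. Hence the blocks $(E,E)$, $(E,E')$ and $(E',E)$ of $D^{E\oplus E'}$ each have squared Hilbert--Schmidt norm at most $\frac1{32}$. Exchanging $y$ and $y'$ gives the same bound for the block $(E',E')$. Thus $\|D^{E\oplus E'}\|_2\leq\frac12$. The compression of $\Gamma$ to $E\oplus E'$ is $(I-D^{E\oplus E'})^{-1}$, so \eqref{window} follows. The same proof works with $E'=0$ and no vertex $y'$.

Now choose an independent uniformly random orthonormal basis in each $\cH_y$, $y\neq o$. Since $n_y\geq1/\cR\geq k$, we can split it into $O(n_y/k)$ groups of at most $k/2$ vectors. Any two groups lie in a space $E$ or $E\oplus E'$ as above, spanned by basis vectors chosen by a fixed rule. Very likely \eqref{window} holds for all these spaces. There are $O(N/k)$ groups in total. Each pair of groups contributes at most $1$ to $\|\Gamma-I\|_2^2$, and each group contributes at most $\sqrt k$ to the trace. As $k\asymp\cR^{-1/2}$, the result follows.
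\end{proof}

\section{Proof of Theorems \ref{main} and \ref{higher}}\label{sec5}

Let $e_j(H)$ be the $j$th elementary symmetric function of the eigenvalues of $H$. Let $\E_\zeta$ denote expectation over the Gaussian vectors in \eqref{ergodic}. The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{hp}
Let $\re(2w)>-1$, and let $Q$ denote a deterministic $n\times n$ matrix.
\begin{enumerate}
\item[(i)] If $Q\geq0$, $\Tr Q\to1$ and $\|Q\|\to0$, then $\Tr\big((Q\mathbf X_n)^j\big)\to\mathsf X_j(w)$ in probability for each $j\geq1$.
\item[(ii)] Let $0<p<\re(2w)+1$ and $q=\max(1,p)$. For each $j$ there is $\mathsf Y_j\in L^p$, not depending on $n$ or $Q$, such that $(\E_\zeta|e_j(Q\mathbf X_n)|^q)^{1/q}\leq\|Q\|_1^j\,\mathsf Y_j$.
\item[(iii)] Let $0<p<1$. Uniformly in $n$, in $\beta\in\mathbb R$ and in non-zero $Q\geq0$, we have $\E|\beta+\Tr(Q\mathbf X_n)|^{-p}=O((\Tr Q)^{-p})$.
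\end{enumerate}
\end{lem}

Put $H=X(M)/N$. By \eqref{split} and Lemma \ref{transfer}, under $\PP_w$ we may write
\begin{equation}\label{H}
H=\frac1N\Phi\,\mathbf X_{n_o}\Phi^*+\frac1NX^\circ,
\end{equation}
with $\mathbf X$ independent of $(\Phi,X^\circ)$. Let $Q=\Phi^*\Phi/N=(I+\Psi^*\Psi)/N$, and let $\mathcal G$ be the event of Proposition \ref{green}. Since $\Psi\Psi^*=\Gamma+\Gamma^*-I$, on $\mathcal G$ we have, uniformly,
\begin{equation}\label{small}
\Tr Q\to1,\qquad\|Q\|\to0,\qquad\Tr X^\circ=o(N),\qquad\|X^\circ\|_2=o(N).
\end{equation}

\subsection{Convergence in law}
The first term of \eqref{H} has power traces $\Tr((Q\mathbf X_{n_o})^j)$. By Lemma \ref{hp}(i) these converge to $\mathsf X_j(w)$, and in particular the Hilbert--Schmidt norm of this term is tight. By \eqref{small}, adding the second term changes each power trace by $o(1)$ in probability. Newton's identities now show that
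\begin{equation}\label{law}
\big((-1)^rr!\,e_r(H)\big)_{r\geq1}\longrightarrow(\mathsf R_r(w))_{r\geq1}
\end{equation}
in the sense of finite-dimensional distributions. For $r=1$ this is the first assertion of Theorem \ref{main}.

\subsection{Uniform integrability}

\begin{lem}\label{ui}
Assume \eqref{thouless}. Then $\E_w|e_r(H)|^p=O(1)$ for each $r\geq1$ and $0<p<\re(2w)+1$. Also $\E_w|\Tr H|^{-p}=O(1)$ for $0<p<1$.
\end{lem}

\begin{proof}
We first bound the contribution of $\mathcal G$. For the negative moment use \eqref{H} and Lemma \ref{hp}(iii). For the positive moments write, for $|z|\leq1$,
\[
\det(I+zH)=\det(I+zX^\circ/N)\sum_{j\geq0}z^je_j(Q(z)\mathbf X_{n_o}),\qquad Q(z)=\frac1N\Phi^*(I+zX^\circ/N)^{-1}\Phi.
\]
By \eqref{small}, the determinant on the right is bounded, and $Q(z)$ is analytic with $\|Q(z)\|_1\leq4$. Terms with $j>r$ do not affect the coefficient of $z^r$. Cauchy's formula gives
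\[
|e_r(H)|=O\Big(\sum_{j\leq r}\oint_{|z|=1}|e_j(Q(z)\mathbf X_{n_o})|\,|\mathrm dz|\Big).
\]
Lemma \ref{hp}(ii), with the inequalities of Minkowski and Jensen, bounds the $p$th moment on $\mathcal G$.

For the complement of $\mathcal G$ it suffices to show that all the moments in the statement are at most $N^{O(1)}$. Indeed, we may then apply H\"older's inequality with a slightly larger $p$ and take $K$ large. For the negative moment this follows from Lemma \ref{hp}(iii), because $\Tr Q\geq1/N$ always.

For the positive moments, $e_r(X(M))$ is a sum of at most $N^r$ principal minors in a basis adapted to the blocks. Fix one of them, with index set $J$, and let $\Lambda$ be the set of at most $r$ vertices which $J$ meets. Let $D_J$ be $M^\Lambda$ with the rows and columns in $J$ deleted. By Lemma \ref{schur},
\[
|\det X(M)_{JJ}|\leq|\det(I+\im X(M)_{JJ})|=2^r\frac{|\det(I-D_J)|}{|\det(I-M^\Lambda)|}.
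\]
Condition on $(U_y)_{y\notin\Lambda}$. By \eqref{factor} and the lower bound in \eqref{crude}, the conditional $p$th moment is at most
\[
2^{rp}\,\E\big[\omega_{w-p/2}(M^\Lambda)\,|\det(I-D_J)|^p\big],
\]
where the remaining blocks are now Haar distributed. The determinant $\det(I-D_J)$ is the average of $\det(I-\Omega M^\Lambda)$ over diagonal unitary matrices $\Omega$ equal to the identity outside $J$. As $\Omega M^\Lambda$ has the law of $M^\Lambda$, each positive moment of $|\det(I-D_J)|$ is at most $N^{O(r)}$ by \eqref{crude}. Since $\re(2w)-p>-1$, H\"older's inequality and \eqref{crude} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ui} and Fatou's lemma, $\mathsf X_1(w)$ has no atom at $0$. Thus \eqref{law} gives convergence in law of $|\Tr H|^{2h}$. These variables are uniformly integrable by Lemma \ref{ui}. The result follows from \eqref{taylor}.
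\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Expand the determinant in \eqref{taylor}. The $r$th derivative of $\cos^{N-j}(\theta/2)\sin^j(\theta/2)$ at $0$ vanishes unless $r-j$ is even and non-negative, and it is then $O(N^{(r-j)/2})$. Therefore
\[
\Big(\frac2N\Big)^r\frac{Z_M^{(r)}(0)}{Z_M(0)}=(-1)^rr!\,e_r(H)+O\Big(\frac1N\sum_{j<r}|e_j(H)|\Big).
\]
These variables converge jointly to the $\mathsf R_r(w)$ by \eqref{law}. By Lemma \ref{ui} they are bounded in $L^p(\PP_w)$ for some $p>2s$, since $2s<\re(2w)+1$. By H\"older's inequality, the product of their absolute values with exponents $2h_j$ is uniformly integrable. Its $\PP_w$-expectation is the quotient in the theorem.
\end{proof}

\section{Proof of Theorem \ref{keating} and Proposition \ref{sharp}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{keating}]
The hypothesis says that $m^2\eta\to0$. Remove the vertices $v_1,\ldots,v_{m-1}$ other than $o$ in any fixed order. Let $D^{(i)}$ and $g^{(i)}$ be the matrix $D$ and the number $g$ at the $i$th removal. By \eqref{factor},
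\[
\omega_w(M)=\omega_w(U_oS^{\{o\}})\prod_i\omega_w(U_{v_i}D^{(i)}).
\]
Dividing by $z_w(I_{n_o})\prod_iz_w(D^{(i)})$ gives the density of a probability measure $\mathbb Q$. Under $\mathbb Q$, the density of $U_{v_i}$ given the earlier blocks has $L^q$ norm $N^{O(1)}$ for some $q>1$. As in Lemma \ref{transfer}, the event $\mathcal A$ that all removals are regular has probability tending to $1$ under both $\mathbb Q$ and $\PP_w$. Moreover,
\begin{equation}\label{change}
\E[\omega_w(M)]\,\PP_w(\mathcal A)=z_w(I_{n_o})\,\E_{\mathbb Q}\Big[\mathbf 1_{\mathcal A}\prod_iz_w(D^{(i)})\Big].
\end{equation}
On $\mathcal A$, induction with \eqref{glower} and \eqref{growth} gives $g^{(i)}\geq g_*$ for every $i$, because $m\varepsilon\to0$. By \eqref{zD}, the product in \eqref{change} is $\e^{O(m\eta)}\prod_i(n_{v_i}/g^{(i)})^{|w|^2}$.

We next compare $\prod g^{(i)}$ with $\kappa$. At a given removal, delete the row and column $o$ from $\widehat\Delta$ and $\Xi$. Then $\kappa^\Lambda=g\det\widehat\Delta$ and $\kappa^{\Lambda\setminus v}=\det(\widehat\Delta-\Xi)$. Let $\Sigma$ be the symmetric part of $\widehat\Delta$. By \eqref{forms}, $\Sigma$ is positive definite and $\|\Sigma^{-1/2}\Xi\Sigma^{-1/2}\|\leq\varepsilon$. The matrix $\Sigma^{-1/2}\widehat\Delta\Sigma^{-1/2}$ is the identity plus an antisymmetric matrix, so its inverse has norm at most $1$. Hence $\kappa^\Lambda=g\,\kappa^{\Lambda\setminus v}\e^{O(m\eta)}$, and $\prod_ig^{(i)}=\kappa\,\e^{O(m^2\eta)}$.

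Finally, \eqref{zj} and Gauss's summation formula give
\[
z_w(I_n)=\prod_{j=1}^n{}_2F_1(-w,-\overline w;j;1)\sim\frac{|G(1+w)|^2}{G(1+w+\overline w)}\,n^{|w|^2}.
\]
Since $n_o\geq1/\cR\to\infty$, we conclude that
\[
\E\,\omega_w(M)\sim\frac{|G(1+w)|^2}{G(1+w+\overline w)}\,(\mathfrak aN)^{|w|^2}.
\]
Divide the case $w=s+\overline\delta$ by the case $w=\overline\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We have $|Z_M(0)|=|\sum_j(-1)^je_j(M)|$ and $|Z_M'(0)|=|\sum_j(-1)^j(j-\frac N2)e_j(M)|$, where $e_j(M)=\Tr\wedge^jM$. The exterior algebra of $\mathbb C^N$ is the sum of the spaces $\bigotimes_x\wedge^{k_x}\cH_x$. These are inequivalent irreducible representations of $\mathbb U(2W)^L$, and $\wedge^jS$ is a signed permutation matrix.

By Schur orthogonality, the $e_j(M)$ are orthogonal. Furthermore, $\E|e_j(M)|^2$ is the sum of $\prod_x\binom{2W}{k_x}^{-1}$ over those sets of $j$ coordinates whose occupation numbers $k_x$ are unchanged by $S$. The occupation numbers are unchanged exactly when, for $1\leq x<L$, the two copies of $\mathbb C^W$ on the edge $\{x,x+1\}$ contain the same number $l_x$ of chosen coordinates. Let $l_0$ and $l_L$ count the chosen coordinates in the two boundary copies. Then $j=\sum_{x=1}^L(l_{x-1}+l_x)$, and the sequence $(l_0,\ldots,l_L)$ has total weight $\prod_{x=1}^L\Pi(l_{x-1},l_x)$, where
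\[
\Pi(l,l')=\frac{\binom Wl\binom W{l'}}{\binom{2W}{l+l'}}=(2W+1)\binom Wl\binom W{l'}\int_0^1p^{l+l'}(1-p)^{2W-l-l'}\,\mathrm dp.
\]
The symmetric kernel $\Pi$ has all row sums equal to $(2W+1)/(W+1)$. This gives the formula for $F_{S,0}(1,0)$.

After normalisation, $(l_x)$ is a stationary Markov chain with the uniform law on $\{0,\ldots,W\}$, and $F_{S,0}(1,1)/F_{S,0}(1,0)$ is the variance of $j$. The integral shows that $\E[l_x\mid l_{x-1}]=W(l_{x-1}+1)/(W+2)$. Hence
\[
\operatorname{Cov}(l_x,l_y)=\frac{W(W+2)}{12}\Big(\frac W{W+2}\Big)^{|x-y|}.
\]
As $N=2WL$, the variance of $j/N$ tends to $\frac1{12}\int_0^1\!\int_0^1\e^{-2\tau|a-a'|}\,\mathrm da\,\mathrm da'$, which is the stated limit.
\end{proof}

\appendix
\section{Proof of Lemma \ref{hp}}\label{app}

\begin{proof}
(i) Note that $\|Q\|_2^2\leq\|Q\|\Tr Q\to0$. Under $\E_\zeta$, the trace $\Tr(Q\mathbf X_n)$ has mean $\mathsf X_1(w)\Tr Q$ and variance $\|Q\|_2^2\sum\alpha_i^2$. This proves the case $j=1$.

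For $j\geq2$, restrict each $\zeta_i$ to its first $n$ coordinates. The terms $i>r$ of \eqref{ergodic} contribute to $Q^{1/2}\mathbf X_nQ^{1/2}$ a matrix whose squared Hilbert--Schmidt norm has $\E_\zeta$-mean $(\Tr Q)^2\sum_{i>r}\alpha_i^2$. For fixed $r$, the remaining terms give $\sum_{i\leq r}\alpha_i(Q^{1/2}\zeta_i)(Q^{1/2}\zeta_i)^*$ plus a multiple of $Q$, which is negligible in that norm. Also $\zeta_i^*Q\zeta_{i'}\to\delta_{ii'}$ in probability. Letting $r\to\infty$ proves the claim.

(ii) Let $Q=\sum\mu_ia_i(a_i')^*$ be a singular value decomposition. Then
\[
e_j(Q\mathbf X_n)=\sum_{|J|=j}\Big(\prod_{i\in J}\mu_i\Big)\det\big[(a_i')^*\mathbf X_na_{i'}\big]_{i,i'\in J},
\]
and the coefficients sum to at most $\|Q\|_1^j$. Each determinant is at most $\|\wedge^jX'\|\leq|\det(I+\im X')|$ in absolute value, where $X'$ is the compression of $\mathbf X$ to a $2j$-dimensional space containing the vectors involved. By unitary invariance and Minkowski's inequality, we may take
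\[
\mathsf Y_j=\big(\E_\zeta|\det(I+\im\mathbf X_{2j})|^q\big)^{1/q}.
\]
This determinant lies in the Gaussian chaos of degree at most $4j$, on which all $L^p$ norms with $0<p<\infty$ are equivalent \cite[Chapters 5 and 6]{J}. Hence $\E\mathsf Y_j^p=O(\E|\det(I+\im\mathbf X_{2j})|^p)$. The last expectation is a multiple of the normalising constant of $m_{2j}^{(w-p/2)}$, and so it is finite.

(iii) We may assume that $Q$ is diagonal and $\Tr Q=1$. Write $\mathbf X_n=X(T)$, where $T$ has density proportional to $\omega_w$. Apply Lemma \ref{schur} with $\cK$ the first coordinate axis. Multiplying the first row of $T$ by a phase preserves Haar measure, $C$ and $D$, and it rotates $T^\cK$. By \eqref{factor}, the scalar $X(T^\cK)$ is therefore independent of $(\Phi,X^\circ)$. Its law $m_1^{(w)}$ has a bounded density. By \eqref{split} and convexity,
\[
\E|\beta+\Tr(Q\mathbf X_n)|^{-p}=O\big(\E(\Phi^*Q\Phi)^{-p}\big)=O\big(\max_i\E|\Phi_i|^{-2p}\big).
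\]
Here $\Phi_1=1$, and $\Phi_i=\im\mathbf X_{i1}/(1+\im\mathbf X_{11})$ for $i\geq2$, where the double indices denote entries of $\mathbf X$. So it suffices to take $n=i=2$. Then $|\Phi_2|^2=(1-|D|^2)/|1-D|^2$, and $D$ has a density on the unit disc comparable to $|1-D|^{\re(2w)}$. The function $(1-|D|^2)^{-p}|1-D|^{2p+\re(2w)}$ is integrable on the disc, since $0<p<1$ and $\re(2w)>-1$.
\end{proof}

\end{document}
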